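\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial_\infty\Gamma}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A volume proof of the collar lemma for Hitchin representations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lee and Zhang's collar lemma for Hitchin representations by comparing the volumes of nested simplices.
\end{abstract}

\maketitle

\section{Introduction.}

Let $\Gamma$ be the fundamental group of a closed oriented surface $S$ of genus at least $2$. Composing the holonomy of a hyperbolic metric on $S$ with the irreducible representation $PSL(2,\R)\to PSL(n,\R)$ produces a point of $\Hom(\Gamma,PSL(n,\R))/PSL(n,\R)$. The connected component of this point is the \emph{Hitchin component} $Hit_n(S)$. For $n=2$ it is the Teichm\"uller space of $S$.

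Keen's collar lemma \cite{Kee} implies that two crossing closed geodesics on a hyperbolic surface cannot both be short. Lee--Zhang \cite{LeeZha} discovered that the same is true for every $\rho\in Hit_n(S)$, with the following notion of length. If $X\in\Gamma$ represents a non-contractible closed curve $\gamma$, then by Labourie \cite{Lab}, $\rho(X)$ lifts to a matrix in $SL(n,\R)$ with eigenvalues $0<\lambda_1<\dots<\lambda_n$. We write $\rho(X)$ for this matrix too, and set
\[l_\rho(\gamma):=\log(\lambda_n/\lambda_1).\]

The purpose of this article is to give a simpler proof of their theorem, which we obtain in the following form. Here $i(\eta,\gamma)$ is the geometric intersection number.

\begin{thm}\label{main theorem}
Let $n\geq 2$, let $\rho\in Hit_n(S)$, and let $\gamma$, $\eta$ be non-contractible closed curves in $S$.
\begin{enumerate}
\item If $i(\eta,\gamma)\neq 0$, then
\[e^{-l_\rho(\eta)}<1-e^{-l_\rho(\gamma)/(n-1)}.\]
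\item If $i(\eta,\gamma)\neq 0$ and $\gamma$ is simple, then
\[e^{-l_\rho(\eta)}<\Big(1-e^{-l_\rho(\gamma)/(n-1)}\Big)^{i(\eta,\gamma)}.\]
\item If $\eta$ is non-simple, then $l_\rho(\eta)>\delta_n$, where $\delta_n$ is the real root of $e^{-x}+e^{-x/(n-1)}=1$.
\end{enumerate}
\end{thm}

As in the proof in \cite{LeeZha}, ``non-simple'' means that the geodesic representative crosses itself transversely. (Proper powers of a simple curve can be arbitrarily short.) Parts (1) and (3) are those of Theorem 1.1 of \cite{LeeZha}. In part (2), the upper bound given there is
\[\Big(1-e^{-l_\rho(\gamma)/(n-1)}\Big)^u\Big(1-e^{-l_\rho(\gamma)}\Big)^v,\]
where $u\geq v$ count the crossings in the two directions. Since $1-e^{-l/(n-1)}\leq 1-e^{-l}$ for $l>0$, our (2) implies this bound for all $u,v\geq 0$ with $u+v=i(\eta,\gamma)$.

The idea of the proof is the following. Let $A\in\Gamma$ represent $\eta$. The lifts of $\gamma$ that cross the axis of $A$ determine simplices in an affine space of dimension $n-1$, and disjoint lifts give nested simplices. The element $A$ acts affinely on this space and expands volume by at most $e^{(n-1)l_\rho(\eta)}$. On the other hand, the determinant of one triangular matrix shows that each simplex is larger than the previous one by a definite factor. Comparing these two rates of growth gives the theorem. No cross ratios are needed, and the only facts about Hitchin representations that we quote are Labourie's, which are also the starting point of \cite{LeeZha}.

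There are by now several other collar lemmas in higher rank. For $n=3$, Tholozan \cite{Tho} proved a sharp one, and Huang--Sun \cite{HuaSun} obtained one in their work on McShane identities. Burger--Pozzetti \cite{BurPoz} treated maximal representations. Beyrer--Pozzetti \cite{BeyPoz} and Beyrer--Guichard--Labourie--Pozzetti--Wienhard \cite{BGLPW} carried the cross ratio method over to partially hyperconvex and to $\Theta$-positive representations. Lee--Zhang themselves proved (2) in the form above for representations into $PSp(2k,\R)$ or $PSO(k,k+1)$. Its general case can be deduced from this and a recent domination theorem of Gupta \cite{Gup}, whose proof in turn uses \cite{LeeZha}. Section \ref{comparison} says which of our ingredients come from earlier work, and which earlier steps become unnecessary.

A small change in the argument gives the following corollary. Its second inequality improves (1) and (2) of Corollary 1.2 of \cite{LeeZha} by a factor of $n/2$.

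\begin{cor}\label{all roots}
Let $\rho\in Hit_n(S)$ and suppose that $i(\eta,\gamma)\neq 0$. Let $m=i(\eta,\gamma)$ if $\gamma$ is simple, and $m=1$ otherwise. Let $\alpha_n$ be the largest eigenvalue of the holonomy of $\eta$, and let $\beta_1<\dots<\beta_n$ be the eigenvalues of the holonomy of $\gamma$. Then
\[\alpha_n^{-n}<\prod_{k<j}\Big(1-\frac{\beta_k}{\beta_j}\Big)^m\qquad\text{and}\qquad\big(e^{l_\rho(\gamma)}-1\big)\big(e^{2l_\rho(\eta)/(nm)}-1\big)>1.\]
\end{cor}

\tableofcontents

\section{Proof of the theorem.}

Section \ref{intervals} contains two facts about surface groups, and Section \ref{n=2} illustrates the argument when $n=2$. The simplices are constructed in Section \ref{simplices}, and their volumes are compared in Section \ref{general}.

Throughout, $\eta$ and $\gamma$ are closed curves with $i(\eta,\gamma)\neq 0$, and $A\in\Gamma$ represents $\eta$. We put $m:=i(\eta,\gamma)$ if $\gamma$ is simple, and $m:=1$ otherwise.

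\subsection{Intervals in the boundary of the group.}\label{intervals}
Fix a hyperbolic metric on $S$, and take $\eta$ and $\gamma$ to be oriented geodesics. Then $\Gamma\subset PSL(2,\R)$ and $\bd=\R\mathbb{P}^1$. The attracting and repelling fixed points of $A,B,X,\ldots\in\Gamma$ are written $a^\pm,b^\pm,x^\pm,\dots$. We work in the line
\[L:=\bd\setminus\{a^+\},\]
on which $A$ acts as an expansion centered at $a^-$. If $B\in\Gamma$ does not fix $a^+$, let $I_B\subset L$ be the compact interval with endpoints $b^-$ and $b^+$. We write $I\Subset J$ when $I$ lies in the interior of $J$.

\begin{lem}\label{chain}
There are elements $B_0,\dots,B_m\in\Gamma$ representing $\gamma$ such that
\[I_{B_0}\Subset I_{B_1}\Subset\dots\Subset I_{B_m}=A\cdot I_{B_0}.\]
\end{lem}

\begin{proof}
The lifts of $\gamma$ to $\mathbb{H}^2$ are the axes of the elements representing $\gamma$. Choose one such element $B_0$ whose axis crosses that of $A$. Then $a^-$ is interior to $I_{B_0}$, so $I_{B_0}\Subset A\cdot I_{B_0}=I_{AB_0A^{-1}}$. This settles the case $m=1$.

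If $\gamma$ is simple, its lifts are disjoint, and by discreteness no two share an endpoint. List those that cross the axis of $A$ in the order in which they are met, from the axis of $B_0$ to its image under $A$. This stretch of the axis of $A$ runs once around $\eta$, so the list has $i(\eta,\gamma)+1$ entries, and their intervals are nested as required.
\end{proof}

\begin{lem}\label{trace}
If $B,B'\in\Gamma$ are conjugate and $I_B\Subset I_{B'}$, then $B^j\cdot a^+$ is interior to $I_{B'}$ for all $j\geq 1$.
\end{lem}

\begin{proof}
Choose a projective coordinate on $\bd$ in which $B\cdot z=\lambda z$ with $\lambda>1$, and in which the complement of $I_{B'}$ is an interval $(1,t)$. In particular, $1<a^+<t$. Put
\[B=\begin{pmatrix}\lambda&0\\0&1\end{pmatrix},\qquad M=\begin{pmatrix}t&1\\1&1\end{pmatrix}.\]
As $M$ sends $0,\infty$ to $1,t$, the matrix $MBM^{-1}$ represents $B'$ or its inverse. So $B^{-1}MBM^{-1}\in SL(2,\R)$ represents an element of $\Gamma$. Its trace is
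\[\frac{2t-\lambda-\lambda^{-1}}{t-1}<2.\]
Since $\Gamma$ has no elliptic elements, this trace must be negative. Hence $t<\lambda<\lambda^ja^+$.
\end{proof}

\subsection{The $PSL(2,\R)$ case.}\label{n=2}
This subsection serves only as motivation. Suppose that $\rho$ is the holonomy of the chosen metric, and put $a^+=\infty$, so that $L=\R$. An element $B$ representing $\gamma$ multiplies $(z-b^+)/(z-b^-)$ by $r=e^{-l_\rho(\gamma)}$, so
\begin{equation}\label{model}
B\cdot a^+=\frac{b^+-rb^-}{1-r}.
\end{equation}
The interval from $b^-$ to this point has Euclidean length $|I_B|/(1-r)$. By Lemma \ref{trace}, each interval in Lemma \ref{chain} is therefore more than $(1-r)^{-1}$ times as long as the previous one. Since $A$ multiplies lengths by $e^{l_\rho(\eta)}$, we get $e^{l_\rho(\eta)}>(1-r)^{-m}$. The general proof is the same, with simplices in place of intervals.

\subsection{Frenet curves and simplices.}\label{simplices}
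From now on, fix $\rho\in Hit_n(S)$. We use the following part of Labourie's work (Theorems 1.4, 1.5 and 4.1 of \cite{Lab}). The $k$-dimensional subspace of a flag $F$ is written $F^{(k)}$.

\begin{thm}[Labourie]\label{Labourie}
There is a continuous $\rho$-equivariant map $\xi$ from $\bd$ to the space of complete flags in $\R^n$ with the following properties.
\begin{enumerate}
\item[(a)] If $x_1,\dots,x_s$ are distinct and $n_1+\dots+n_s\leq n$, then the sum $\sum_i\xi(x_i)^{(n_i)}$ is direct.
\item[(b)] As $y\neq x$ tends to $x$, the space $\xi(x)^{(k)}+\xi(y)^{(1)}$ tends to $\xi(x)^{(k+1)}$.
\item[(c)] If $X\in\Gamma$ is not the identity, then $\rho(X)$ has eigenvectors $e_1,\dots,e_n$ with eigenvalues $0<\lambda_1<\dots<\lambda_n$, and
\[\xi(x^-)^{(k)}=\Span(e_1,\dots,e_k),\qquad\xi(x^+)^{(k)}=\Span(e_{n-k+1},\dots,e_n).\]
\end{enumerate}
\end{thm}

Let $\alpha_1<\dots<\alpha_n$ be the eigenvalues of $\rho(A)$, and let $w$ span $\xi(a^+)^{(1)}$, so that $\rho(A)w=\alpha_nw$. Let $\vol$ be a Lebesgue measure on the $(n-1)$-dimensional affine space
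\[E:=\{\phi\in(\R^n)^*:\phi(w)=1\}.\]
A linear automorphism of $(\R^n)^*$ that preserves $E$ multiplies $\vol$ by the absolute value of its determinant.

A \emph{divisor} is a formal sum $D=\sum_in_i[x_i]$ of distinct points of $L$ with non-negative integer multiplicities. Its \emph{degree} is $\sum_in_i$, and we put $\xi(D):=\sum_i\xi(x_i)^{(n_i)}$. If $D$ has degree $n-1$, then by (a), $\xi(D)$ is a hyperplane that does not contain $w$. It is therefore the kernel of a unique $\phi_D\in E$.

\begin{definition}
For a compact interval $I\subset L$, let $K(I)\subset E$ be the convex hull of the points $\phi_D$, where $D$ ranges over the divisors of degree $n-1$ supported in $I$.
\end{definition}

\begin{lem}\label{hull}
Let $I\subset L$ be a compact interval with endpoints $x\neq y$.
\begin{enumerate}
\item If $D$ has degree $n-2$ and $z$ is interior to $I$, then $\phi_{D+[z]}$ lies in the open segment from $\phi_{D+[x]}$ to $\phi_{D+[y]}$.
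\item $K(I)$ is the convex hull of the $n$ points $\phi_{(k-1)[x]+(n-k)[y]}$, $k=1,\dots,n$.
\item $\displaystyle\vol K(I)=\vol K(A\cdot I)\prod_{k=1}^{n-1}\frac{\alpha_k}{\alpha_n}$.
\end{enumerate}
\end{lem}

\begin{proof}
Proof of (1). The map $z\mapsto\phi_{D+[z]}$ sends $L$ into the affine line formed by the elements of $E$ that vanish on $\xi(D)$. It is continuous, by the continuity of $\xi$ away from the support of $D$, and by (a) and (b) on the support. It is injective, because for $z\neq z'$ the two kernels span $\xi(D+[z]+[z'])=\R^n$. Hence it is strictly monotone.

Proof of (2). If a divisor $D$ of degree $n-1$ contains an interior point of $I$, then by (1), $\phi_D$ is a convex combination of the two forms obtained by moving one copy of that point to $x$ or to $y$. Repeat this until no interior point is left.

Proof of (3). The linear map $\phi\mapsto\alpha_n\,\phi\circ\rho(A)^{-1}$ preserves $E$, and by equivariance it sends $\phi_D$ to $\phi_{A\cdot D}$. Its determinant is $\prod_{k<n}\alpha_n/\alpha_k$.
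\end{proof}

\subsection{The $PSL(n,\R)$ case.}\label{general}
Let $\beta_1<\dots<\beta_n$ be the eigenvalues of the holonomy of $\gamma$, and put $r_k:=\beta_k/\beta_{k+1}\in(0,1)$. The next lemma is the heart of the proof.

\begin{lem}\label{growth}
Let $B,B'\in\Gamma$ represent $\gamma$, and suppose that $I_B\Subset I_{B'}$. Then
\[0<\vol K(I_B)<\vol K(I_{B'})\prod_{k=1}^{n-1}(1-r_k).\]
\end{lem}

\begin{proof}
Let $e_1,\dots,e_n$ be the eigenvectors of $\rho(B)$, and put $\phi_k:=\phi_{(k-1)[b^-]+(n-k)[b^+]}$. By (c), the kernel of $\phi_k$ is spanned by the $e_j$ with $j\neq k$. Hence $\phi_1,\dots,\phi_n$ is a basis of $(\R^n)^*$, and $\phi_k\circ\rho(B)=\beta_k\phi_k$. By (2) of Lemma \ref{hull}, $K(I_B)$ is the simplex with these vertices, so its volume is positive.

In analogy with \eqref{model}, let $\Sigma\subset E$ be the simplex with vertices
\[\psi_k:=\frac{\phi_k-r_k\phi_{k+1}}{1-r_k}\quad(k<n),\qquad\psi_n:=\phi_n.\]
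The linear map $\phi_k\mapsto\psi_k$ is triangular, so
\[\vol K(I_B)=\vol\Sigma\,\prod_{k=1}^{n-1}(1-r_k).\]
For $k<n$, the form $\psi_k$ vanishes on all $e_j$ with $j\neq k,k+1$. It also vanishes on $\rho(B)w$, which spans $\xi(B\cdot a^+)^{(1)}$, because $\beta_k-r_k\beta_{k+1}=0$. This means that
\[\psi_k=\phi_{(k-1)[b^-]+(n-k-1)[b^+]+[B\cdot a^+]}.\]
By Lemma \ref{trace}, this divisor is supported in the interior of $I_{B'}$. Thus $\Sigma\subset K(I_{B'})$. By (1) of Lemma \ref{hull}, the vertex $\psi_1$ of $\Sigma$ is not an extreme point of $K(I_{B'})$. So the convex body $K(I_{B'})$ contains $\Sigma$ properly, and $\vol\Sigma<\vol K(I_{B'})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
Proof of (1) and (2). Apply Lemma \ref{growth} to each of the $m$ steps of the chain in Lemma \ref{chain}, and compare the result with (3) of Lemma \ref{hull}. This gives
\begin{equation}\label{key}
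\prod_{k=1}^{n-1}\frac{\alpha_k}{\alpha_n}=\frac{\vol K(I_{B_0})}{\vol K(I_{B_m})}<\prod_{k=1}^{n-1}(1-r_k)^m.
\end{equation}
The left side is at least $(\alpha_1/\alpha_n)^{n-1}=e^{-(n-1)l_\rho(\eta)}$. For the right side, note that $r_1\cdots r_{n-1}=e^{-l_\rho(\gamma)}$, so two applications of the AM--GM inequality give
\[\prod_{k=1}^{n-1}(1-r_k)^{\frac{1}{n-1}}\leq 1-\frac{r_1+\dots+r_{n-1}}{n-1}\leq 1-e^{-l_\rho(\gamma)/(n-1)}.\]
Therefore $e^{-l_\rho(\eta)}<\big(1-e^{-l_\rho(\gamma)/(n-1)}\big)^m$. This is (2) when $\gamma$ is simple, and it always implies (1) because $m\geq 1$.

Proof of (3). If $\eta$ is non-simple, then two of its lifts cross, so (1) applies with $\gamma=\eta$. It says that the decreasing function $e^{-x}+e^{-x/(n-1)}$ is less than $1$ at $x=l_\rho(\eta)$. Hence $l_\rho(\eta)>\delta_n$.
\end{proof}

\section{Further remarks.}

We close by proving Corollary \ref{all roots} and by comparing our argument with the earlier ones.

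\subsection{A corollary of the proof.}
So far we have used only the point $B\cdot a^+$ from Lemma \ref{trace}. Using more of its orbit produces a simplex of larger volume.

\begin{proof}[Proof of Corollary \ref{all roots}]
In the proof of Lemma \ref{growth}, replace $\psi_k$ by
\[\chi_k:=\phi_{(k-1)[b^-]+[B\cdot a^+]+\dots+[B^{n-k}\cdot a^+]},\qquad k=1,\dots,n.\]
These divisors are again supported in the interior of $I_{B'}$. Since $\chi_k$ vanishes on $e_1,\dots,e_{k-1}$, we can write $\chi_k=\sum_{j\geq k}c_{kj}\phi_j$. Let $P_k(s):=\prod_{j>k}(1-s/\beta_j)$. This polynomial has degree $n-k$ and constant term $1$, and $\chi_k$ vanishes on $\rho(B)w,\dots,\rho(B)^{n-k}w$. Thus
\[1=\chi_k\big(P_k(\rho(B))w\big)=\sum_{j\geq k}c_{kj}P_k(\beta_j)=c_{kk}\prod_{j>k}\Big(1-\frac{\beta_k}{\beta_j}\Big).\]
This computes the diagonal of the triangular map $\phi_k\mapsto\chi_k$. It follows that Lemma \ref{growth}, and with it \eqref{key}, holds with $\prod_{k<j}(1-\beta_k/\beta_j)$ in place of $\prod_k(1-r_k)$. The left side of \eqref{key} equals $\alpha_n^{-n}$, so this is the first inequality.

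Each of the $n(n-1)/2$ factors $1-\beta_k/\beta_j$ is at most $1-e^{-l_\rho(\gamma)}$, and $\alpha_n^{-n}\geq e^{-(n-1)l_\rho(\eta)}$. Hence $e^{-2l_\rho(\eta)/(nm)}<1-e^{-l_\rho(\gamma)}$, which rearranges to the second inequality.
\end{proof}

\subsection{Comparison with earlier proofs.}\label{comparison}
The closest earlier argument is that of Lee--Zhang \cite{LeeZha}, and we have kept several of its ingredients. The chain of lifts appears in the proof of their Proposition 2.12. Lemma \ref{trace} is a form of their Lemmas 2.1 and 2.2, with a standard trace computation replacing their argument with reflections. Part (1) of Lemma \ref{hull} is a form of part (1) of their Lemma 2.6, and the hyperplanes $\ker\psi_k$ occur in their Lemma 2.11. Part (2) of Lemma \ref{hull} comes from a different subject. It is the convex hull property behind de Casteljau's algorithm for B\'ezier curves, in the setting of osculating flats studied by Pottmann \cite{Pot}.

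The new step is to measure volume. In \cite{LeeZha}, hyperplanes are intersected with the projective line through $\xi(a^-)^{(1)}$ and $\xi(a^+)^{(1)}$. One then has to determine the order of the intersection points, establish identities and monotonicity properties for cross ratios of hyperplanes, and pass through a chain of cross ratio inequalities for each eigenvalue gap (Lemma 2.6(2) and Lemma 2.8 through Proposition 2.12 there). Here all of this is replaced by the inclusion $\Sigma\subset K(I_{B'})$ and two determinants. Moreover, the factor $\prod_k(1-r_k)$ treats all the gaps at once and does not depend on the direction in which $\gamma$ is crossed. The two directions therefore need no separate treatment, which is why $u$ and $v$ disappear from the statement.

The proofs in \cite{BeyPoz} and \cite{BGLPW} also compare cross ratios, and they apply to many more representations than ours does. For Hitchin representations they bound the $k$th gap of $\gamma$ in terms of the $k$th fundamental weight length of $\eta$. That length exceeds $l_\rho(\eta)$ when $1<k<n-1$, so those inequalities do not directly yield Theorem \ref{main theorem} for $n\geq 4$.

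Finally, our route bypasses the intermediate estimate $e^{-l_\rho(\eta)}<1-r_k$ for a single gap (Proposition 2.12 of \cite{LeeZha}), and does not reprove it. For a single gap, \eqref{key} gives only $\alpha_n^{-n}<1-r_k$. In return, it bounds the product of all the factors $1-r_k$ in terms of the spectral radius $\alpha_n$ alone.

\begin{thebibliography}{99}

\bibitem{BGLPW}
J. Beyrer, O. Guichard, F. Labourie, B. Pozzetti and A. Wienhard, \emph{Positivity, cross-ratios, photons, and the Collar Lemma}, arXiv:2409.06294.

\bibitem{BeyPoz}
J. Beyrer and B. Pozzetti, \emph{A collar lemma for partially hyperconvex surface group representations}, Trans. Amer. Math. Soc. \textbf{374} (2021), 6927--6961.

\bibitem{BurPoz}
M. Burger and M. B. Pozzetti, \emph{Maximal representations, non-Archimedean Siegel spaces, and buildings}, Geom. Topol. \textbf{21} (2017), 3539--3599.

\bibitem{Gup}
S. Gupta, \emph{Length-convexity and domination for Hitchin representations}, arXiv:2610.24606.

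\bibitem{HuaSun}
Y. Huang and Z. Sun, \emph{McShane identities for higher Teichm\"uller theory and the Goncharov--Shen potential}, arXiv:1901.02032.

\bibitem{Kee}
L. Keen, \emph{Collars on Riemann surfaces}, in: Discontinuous groups and Riemann surfaces, Ann. of Math. Studies \textbf{79}, Princeton Univ. Press, 1974, 263--268.

\bibitem{Lab}
F. Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. \textbf{165} (2006), 51--114.

\bibitem{LeeZha}
G.-S. Lee and T. Zhang, \emph{Collar lemma for Hitchin representations}, Geom. Topol. \textbf{21} (2017), 2243--2280. Statement numbers refer to arXiv:1411.2082.

\bibitem{Pot}
H. Pottmann, \emph{The geometry of Tchebycheffian splines}, Comput. Aided Geom. Design \textbf{10} (1993), 181--210.

\bibitem{Tho}
N. Tholozan, \emph{Volume entropy of Hilbert metrics and length spectrum of Hitchin representations into $PSL(3,\R)$}, Duke Math. J. \textbf{166} (2017), 1377--1403.

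\end{thebibliography}

\end{document}
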